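\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that exchangeable measure-valued P\'olya sequences are Dirichlet process mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measure-valued P\'olya sequence (MVPS) records the colors drawn from an urn whose composition is a finite measure. Chorbadzhiyska, Sariev and Savov showed that the exchangeable MVPSs with strictly positive reinforcement are exactly the Dirichlet process mixtures of conditional distributions of the base measure. Their proof rests on earlier structure theorems for the reinforcement kernel and for the prior. We give a short proof that assumes none of these. The symmetry of two consecutive draws is a polynomial equation of degree two in the urn composition, and we show that its linear and quadratic parts hold separately. The linear part makes the normalized reinforcement a conditional distribution. The quadratic part makes the urn balanced, unless the draws are independent. The proof also removes two regularity assumptions from the sufficiency half of the theorem.
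\end{abstract}

\section{Introduction}

The P\'olya sequence of Blackwell and MacQueen \cite{BM} is drawn from an urn that starts with composition $\theta\nu$ and receives a unit mass $\delta_x$ whenever color $x$ appears. It is exchangeable, and its prior is the Dirichlet process (DP) of Ferguson \cite{Fer}. If $\delta_x$ is replaced by an arbitrary finite measure $R_x$, as in the urns of \cite{BT,MM}, the draws form a \emph{measure-valued P\'olya sequence} (MVPS). Such a sequence is usually not exchangeable, and one may ask which priors arise when it is.

The answer was reached in three stages. Berti, Dreassi, Leisen, Pratelli and Rigo \cite{BDLPR} showed that the sequence is exchangeable when $R$ is a regular conditional distribution (r.c.d.) for $\nu$, and found a stick-breaking form of its prior. Sariev and Savov \cite{SS} proved the converse, up to normalization. They first show that an exchangeable MVPS is either i.i.d.\ or \emph{balanced}, meaning that $R_x$ has almost everywhere constant mass (their Theorem 3.2). They then use balance to construct the conditioning $\sigma$-algebra (their Theorem 3.7). Finally, Chorbadzhiyska, Sariev and Savov \cite[Theorem 4.2]{CSS} characterized the exchangeable MVPSs with strictly positive reinforcement as DP mixtures over the atoms of that $\sigma$-algebra. Their proof uses all the results just listed, together with a quotient space of atoms, a criterion for an r.c.d.\ to be proper, and a measurability lemma. We know of no other proof.

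Here we prove \cite[Theorem 4.2]{CSS} directly. Apart from textbook measure theory, we quote only the existence of the DP and its predictive rule. Section \ref{sec:model} fixes the model, Section \ref{sec:results} states the results, and Section \ref{sec:proofs} proves them.

\subsection{Contributions}

\begin{itemize}
\item The new step is Proposition \ref{prop:split}. The symmetry of two consecutive draws is a polynomial equation in the urn composition. As it survives repeated reinforcement, it holds on a whole linear space, and so it splits by degree. The symmetry itself comes from the criterion of \cite{FLR} and is also the starting point of \cite{BDLPR,SS}. A different comparison of linear and quadratic terms, made on the support of the prior of a finite-color urn, appears in the proof of \cite[Theorem 4.17]{CSS}.

\item Proposition \ref{prop:kernel} recovers Theorems 3.2 and 3.7 of \cite{SS}, in a paragraph each and in the opposite order. The conditional distribution is found without assuming balance, and balance then follows by restricting one symmetric measure to one set. The variance computation in the first paragraph is not new. It is taken from the proof of \cite[Theorem 2.1]{CSS}; see \cite{Bla,Dou,Sar} for related results on idempotent kernels and projections.

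\item In Theorem \ref{thm:main} the latent parameter is the normalized reinforcement itself, a labeling already used in \cite[Theorem 8]{BDLPR}. Sufficiency follows the predictive computation of \cite{CSS}, except that we compare real-valued functions of the labels instead of the labels. This removes all arguments about atoms. Necessity then follows from sufficiency and Proposition \ref{prop:kernel}, with no use of stick-breaking.
\end{itemize}

\section{The model}\label{sec:model}

\subsection{Preliminaries}

Throughout, $(\X,\mathcal X)$ is a standard Borel space and $\mathcal A$ is a countable algebra generating $\mathcal X$. The set $\mathbb M$ of probability measures on $\X$, with the $\sigma$-algebra generated by the evaluation maps, is also standard Borel. We write $\mu(g)=\int g\,d\mu$. For a kernel $R$, we write $R(g)$ for the function $x\mapsto R_x(g)$, and $\mu R$ for the measure $\int R_x(\cdot)\,\mu(dx)$. A measure on $\X^2$ is \emph{symmetric} if it is invariant under $(x,y)\mapsto(y,x)$. Multiplying by a non-negative symmetric function preserves this property.

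Let $\nu\in\mathbb M$, and let $\pi$ be a measurable map from $\X$ to any measurable space $(\Pi,\mathcal P)$. We put $\nu_\pi=\nu\circ\pi^{-1}$, and denote by $\nu(\cdot\mid\pi=p)$ a probability kernel from $\Pi$ to $\X$ such that
\begin{equation}\label{eq:cond}
\nu\bigl(A\cap\{\pi\in C\}\bigr)=\int_C\nu(A\mid\pi=p)\,\nu_\pi(dp),\qquad A\in\mathcal X,\ C\in\mathcal P.
\end{equation}
Such a kernel exists because $\X$ is standard Borel. A sub-$\sigma$-algebra of $\mathcal X$ is \emph{countably generated under $\nu$} if its trace on one of its sets of full $\nu$-measure is countably generated.

We need the following classical facts \cite{Fer,Set}. For $\theta>0$ and a probability measure $\lambda$ on $(\Pi,\mathcal P)$, there is a random probability measure $\tilde Q\sim\mathrm{DP}(\theta,\lambda)$. If $\tilde p_1,\tilde p_2,\ldots$ are i.i.d.\ from $\tilde Q$ given $\tilde Q$, then each $\tilde p_n$ has law $\lambda$ and, for bounded measurable $h$,
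\begin{equation}\label{eq:DP}
\E\bigl[h(\tilde p_{n+1})\mid\tilde p_1,\ldots,\tilde p_n\bigr]=\frac{\theta\lambda(h)+\sum_{i=1}^nh(\tilde p_i)}{\theta+n}\qquad\text{a.s.}
\end{equation}

\subsection{Exchangeable MVPS}

Let $\theta>0$, $\nu\in\mathbb M$, and let $R$ be a kernel on $\X$ with $f(x):=R_x(\X)<\infty$ for all $x$. A sequence $(X_n)_{n\ge1}$ is an MVPS$(\theta,\nu,R)$ if, for all $n\ge0$,
\begin{equation}\label{eq:mvps}
\PP(X_{n+1}\in\cdot\mid X_1,\ldots,X_n)=\frac{\mu_n(\cdot)}{\mu_n(\X)}\quad\text{a.s.},\qquad\text{where }\mu_n:=\theta\nu+\sum_{i=1}^nR_{X_i}.
\end{equation}
These equations determine the law of the sequence. The reinforcement is \emph{strictly positive} if $\nu(f=0)=0$. No integrability of $f$ is assumed.

In an exchangeable MVPS every $X_n$ has law $\nu$, so altering $R$ on a $\nu$-null set does not affect \eqref{eq:mvps}. When the reinforcement is strictly positive, we therefore set $R_x=\nu$ on $\{f=0\}$ and assume that $f>0$ everywhere. The normalized reinforcement is then
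\[K_x:=R_x/f(x),\]
and $K$ is a measurable map from $\X$ to $\mathbb M$.

\section{Results}\label{sec:results}

To a finite measure $\mu$ on $\X$ we attach two $\sigma$-finite measures on $\X^2$, the first linear and the second quadratic in $\mu$:
\begin{align*}
\Lambda_\mu(dx,dy)&:=f(y)\,\mu(dx)R_x(dy),\\
\Gamma_\mu(dx,dy)&:=\mu(\X)\,\mu(dx)R_x(dy)+f(y)\,\mu(dx)\mu(dy).
\end{align*}
Exchangeability makes their sum symmetric when $\mu$ is the composition of the urn. The first proposition separates the two terms.

\begin{proposition}\label{prop:split}
Let $(X_n)_{n\ge1}$ be an exchangeable MVPS$(\theta,\nu,R)$ with strictly positive reinforcement. Then $\Lambda_\mu$ and $\Gamma_\mu$ are both symmetric for $\mu=\nu$, and for $\mu=R_a$ for $\nu$-a.e.\ $a$.
\end{proposition}

The symmetry of $\Lambda$ yields part (i) of the next statement, and that of $\Gamma$ yields part (ii).

\begin{proposition}\label{prop:kernel}
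Under the same assumptions:
\begin{itemize}
\item[(i)] equation \eqref{eq:cond} holds for $\pi=K$ with $\nu(\cdot\mid K=p)=p$;
\item[(ii)] either $f$ is $\nu$-a.e.\ constant, or $K_x=\nu$ for $\nu$-a.e.\ $x$.
\end{itemize}
\end{proposition}

We now state the main theorem. Its first assertion is \cite[Theorem 4.2]{CSS}.

\begin{theorem}\label{thm:main}
An $\X$-valued sequence $(X_n)_{n\ge1}$ is an exchangeable MVPS with strictly positive reinforcement if and only if, for some $\theta>0$, $\nu\in\mathbb M$ and measurable $\pi:\X\to(\Pi,\mathcal P)$, it follows the model
\begin{equation}\label{eq:mixture}
X_n\mid\tilde p_n,\tilde Q\overset{\text{ind.}}{\sim}\nu(\cdot\mid\pi=\tilde p_n),\qquad
\tilde p_n\mid\tilde Q\overset{\text{i.i.d.}}{\sim}\tilde Q,\qquad
\tilde Q\sim\mathrm{DP}(\theta,\nu_\pi),
\end{equation}
where $\{p\}\in\mathcal P$ for $\nu_\pi$-a.e.\ $p$, and $\sigma(\pi)$ is countably generated under $\nu$.

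The ``if'' part holds without these last two conditions. In the ``only if'' part one can take $\Pi=\mathbb M$, $\pi=K$ and $\tilde p_n=K_{X_n}$.
\end{theorem}

\begin{remark}
The atoms of $\sigma(K)$ are the sets $\{K=p\}$. By \eqref{eq:proper} below, $\nu_K$-a.e.\ $p$ is concentrated on its own atom. Hence the directing random measure $\int p\,\tilde Q(dp)$ is the random histogram described in \cite[Remark 4.3]{CSS}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:split}]
\emph{Step 1 (two consecutive draws).} Let $n\ge0$ and $M=\mu_n(\X)$. Given $X_1,\ldots,X_n$, the pair $(X_{n+1},X_{n+2})$ has law
\[\frac{\mu_n(dx)}{M}\cdot\frac{\mu_n(dy)+R_x(dy)}{M+f(x)},\]
which is a.s.\ symmetric by exchangeability. Multiplying by the symmetric function $M(M+f(x))(M+f(y))$ turns it into $M\mu_n\otimes\mu_n+\Gamma_{\mu_n}+\Lambda_{\mu_n}$. Thus $\Gamma_{\mu_n}+\Lambda_{\mu_n}$ is a.s.\ symmetric.

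Fix $A,B\in\mathcal X$ on which $f$ is bounded. For every finite measure $\mu$,
\[\Gamma_\mu(A\times B)=\mu(1)\,\mu\bigl(\one_AR(\one_B)\bigr)+\mu(\one_A)\,\mu(f\one_B),\qquad
\Lambda_\mu(A\times B)=\mu\bigl(\one_AR(f\one_B)\bigr).\]
All the integrands are bounded. Collect them, and those obtained by swapping $A$ and $B$, into one function $g:\X\to\mathbb R^d$. Then
\[\Gamma_\mu(A\times B)-\Gamma_\mu(B\times A)=q(\mu(g)),\qquad
\Lambda_\mu(A\times B)-\Lambda_\mu(B\times A)=\ell(\mu(g)),\]
for a quadratic form $q$ and a linear form $\ell$ on $\mathbb R^d$. So far we have shown that
\begin{equation}\label{eq:poly}
(q+\ell)\bigl(\theta\nu(g)+R_{X_1}(g)+\cdots+R_{X_n}(g)\bigr)=0\quad\text{a.s.},\qquad n\ge0.
\end{equation}

\emph{Step 2 (separating the degrees).} Let $S\subseteq\mathbb R^d$ be the support of the law of $x\mapsto R_x(g)$ under $\nu$, and let $W$ be the linear span of $S$. Since $\mu_i\ge\theta\nu$ for all $i$, every null set for the law of $(X_1,\ldots,X_n)$ is $\nu^{\otimes n}$-null. Hence \eqref{eq:poly} remains true when the $X_i$ are i.i.d.\ from $\nu$. By continuity,
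\[(q+\ell)\bigl(\theta\nu(g)+v_1+\cdots+v_n\bigr)=0\qquad\text{for all }n\ge0\text{ and }v_1,\ldots,v_n\in S.\]
The $v_i$ may be repeated. So, for $v_1,\ldots,v_k\in S$, the polynomial $t\mapsto(q+\ell)(\theta\nu(g)+\sum_it_iv_i)$ vanishes on $\{0,1,2,\ldots\}^k$, and therefore on $\mathbb R^k$. In other words, $q+\ell=0$ on $\theta\nu(g)+W$.

Next, $X_2\sim\nu$ gives $\nu(g)=\int\frac{\theta\nu(g)+R_x(g)}{\theta+f(x)}\,\nu(dx)$, that is,
\[\nu(g)\int\frac{f(x)}{\theta+f(x)}\,\nu(dx)=\int\frac{R_x(g)}{\theta+f(x)}\,\nu(dx).\]
The right side lies in $W$ and the integral on the left is positive, so $\nu(g)\in W$. Thus $q+\ell=0$ on $W$. Comparing $w$ with $-w$, we get $q=\ell=0$ on $W$. In particular, $q$ and $\ell$ vanish at $\nu(g)$, and at $R_a(g)$ for $\nu$-a.e.\ $a$.

Finally, let $A$ and $B$ range over the countable family $\{A'\cap\{f\le m\}:A'\in\mathcal A,\ m\ge1\}$. The rectangles $A\times B$ are closed under intersection, generate $\mathcal X\otimes\mathcal X$, and include a sequence increasing to $\X^2$. For the stated $\mu$, each of $\Lambda_\mu$ and $\Gamma_\mu$ is finite on these rectangles and agrees there with its mirror image. Hence both are symmetric.
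\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
(i) If $\Lambda_\mu$ is symmetric, division by $f(x)f(y)$ shows that $\mu(dx)K_x(dy)$ is symmetric, so its marginals $\mu$ and $\mu K$ coincide. Proposition \ref{prop:split} thus gives $\nu K=\nu$, and $K_aK=K_a$ for $\nu$-a.e.\ $a$. Let $(\xi,\eta)$ have law $\nu(dx)K_x(dy)$, and put $u(x)=K_x(A)$ for some $A\in\mathcal A$. Then $\eta\sim\nu$ and $\E[u(\eta)\mid\xi]=u(\xi)$, so
\[\E\bigl[(u(\eta)-u(\xi))^2\bigr]=\E\bigl[u(\eta)^2\bigr]-\E\bigl[u(\xi)^2\bigr]=0.\]
As $\mathcal A$ is countable,
\begin{equation}\label{eq:proper}
K_\eta=K_\xi\qquad\text{a.s.}
\end{equation}
Therefore, for $A\in\mathcal X$ and measurable $C\subseteq\mathbb M$,
\[\nu\bigl(A\cap\{K\in C\}\bigr)=\PP(\eta\in A,\ K_\eta\in C)=\PP(\eta\in A,\ K_\xi\in C)=\int_Cp(A)\,\nu_K(dp).\]

(ii) By \eqref{eq:proper}, the measure $\nu(dx)R_x(dy)$ does not charge the symmetric set $D=\{(x,y):K_x\ne K_y\}$. On $D$, the symmetric measure $\Gamma_\nu$ thus reduces to $f(y)\,\nu(dx)\nu(dy)$. Hence $f(x)=f(y)$ for $\nu^{\otimes2}$-a.e.\ $(x,y)\in D$. If $f$ is not a.e.\ constant, choose $c$ such that $G=\{f\le c\}$ has $0<\nu(G)<1$. Then $K_x=K_y$ for $\nu^{\otimes2}$-a.e.\ $(x,y)\in G\times G^c$. By Fubini's theorem, $K$ is a.e.\ equal to one and the same measure on $G$ and on $G^c$. This measure is $\nu$, because $\nu K=\nu$.
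\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency.} Assume \eqref{eq:mixture} for an arbitrary measurable $\pi$. The $X_n$ are i.i.d.\ given $\tilde Q$, hence exchangeable. Since $\tilde p_i\sim\nu_\pi$, equation \eqref{eq:cond} says that $(\tilde p_i,X_i)$ has the law of $(\pi(\xi),\xi)$, where $\xi\sim\nu$. In particular $X_1\sim\nu$. Fix $A\in\mathcal X$ and put $h(p)=\nu(A\mid\pi=p)$. The set $\{(p,x):h(p)=h(\pi(x))\}$ is product measurable, so $h(\tilde p_i)=h(\pi(X_i))$ a.s. The conditional independence in \eqref{eq:mixture}, followed by \eqref{eq:DP}, gives
\begin{align*}
\PP(X_{n+1}\in A\mid\tilde p_1,X_1,\ldots,\tilde p_n,X_n)
&=\E\bigl[h(\tilde p_{n+1})\mid\tilde p_1,\ldots,\tilde p_n\bigr]\\
&=\frac{\theta\nu(A)+\sum_{i=1}^nh(\pi(X_i))}{\theta+n}\qquad\text{a.s.}
\end{align*}
The last expression depends only on $X_1,\ldots,X_n$. So $(X_n)_{n\ge1}$ is an MVPS with parameters $\theta$, $\nu$ and the probability kernel $x\mapsto\nu(\cdot\mid\pi=\pi(x))$.

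\emph{Necessity.} Let $(X_n)_{n\ge1}$ be an exchangeable MVPS$(\theta_0,\nu,R)$ with strictly positive reinforcement. By Proposition \ref{prop:kernel}(ii), it is also an MVPS$(\theta,\nu,K)$ for some $\theta>0$. Indeed, if $f=m$ a.e., take $\theta=\theta_0/m$. If $K_x=\nu$ a.e., all predictive distributions equal $\nu$ and any $\theta$ will do.

Take $\Pi=\mathbb M$ and $\pi=K$. As $\mathbb M$ is standard Borel, its singletons are measurable and $\sigma(\pi)$ is countably generated. Let $(Y_n)_{n\ge1}$, $(\tilde p_n)_{n\ge1}$ and $\tilde Q$ follow \eqref{eq:mixture} with these $\theta,\nu,\pi$. Proposition \ref{prop:kernel}(i) gives $\nu(\cdot\mid\pi=\pi(x))=K_x$. By the sufficiency part, $(Y_n)_{n\ge1}$ is then an MVPS$(\theta,\nu,K)$, so it has the same law as $(X_n)_{n\ge1}$.

Moreover, $\tilde p_n=K_{Y_n}$ a.s., because $(\tilde p_n,Y_n)$ has the law of $(K_\xi,\xi)$ and the diagonal of $\mathbb M^2$ is measurable. By the strong law of large numbers, $\tilde Q$ is the a.s.\ weak limit of $n^{-1}\sum_{i\le n}\delta_{\tilde p_i}$, for any Polish topology generating the $\sigma$-algebra of $\mathbb M$. Thus $(\tilde p_n)_{n\ge1}$ and $\tilde Q$ are a.s.\ measurable functions of $(Y_n)_{n\ge1}$. The same functions of $(X_n)_{n\ge1}$ are latent variables for which \eqref{eq:mixture} holds.
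\end{proof}

\end{document}
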